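\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}

\newcommand{\sO}{\mathscr{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\vir}{^{\mathrm{vir}}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\At}{At}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{assu}[prop]{Assumption}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

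\title{Bott vanishing for degeneracy loci of Poisson structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all the polynomials in Chern classes that are universally supported on a degeneracy locus of a Poisson structure or of a Lie algebroid. This extends Bott's vanishing theorem, in a sharp form, to structures whose rank is not constant.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Since the work of Thom and Porteous, a standard way to show that a map of vector bundles must degenerate has been to find a characteristic class that vanishes wherever it does not. We say that a class in $H^*(X,\QQ)$ is \emph{supported} on a closed subset $D\subset X$ if its restriction to $X-D$ is zero. If $X$ is smooth and a nonzero class in $H^{2j}(X,\QQ)$ is supported on $D$, then $D$ has a component of codimension at most $j$.

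For maps that satisfy no differential equation, these classes are well understood. Identify $\Lambda=\QQ[c_1,c_2,\dots]$ with the ring of symmetric functions, and let $P_\lambda\in\Lambda$ be the Schur $P$-function of a strict partition $\lambda$. Let
$$J_\ell\subset\Lambda$$
be the ideal generated by the $P_\lambda$ such that $\lambda$ has at least $\ell$ parts. Its element of lowest degree, unique up to a scalar, is $P_{(\ell,\ell-1,\dots,1)}$. For a skew-symmetric map $V^\vee\to V$ with $\rank V\equiv c$ mod $2$, the locus of corank greater than $c$ has the expected class $P_{(c+1,\dots,1)}(V)$ by \cite{HT, JLP}. Pragacz \cite{Pr} and Pragacz--Ratajski \cite{PR} showed that the classes universally supported on this locus are those coming from $J_{c+1}$.

Integrability produces further relations. Bott \cite{Bott} proved that the Chern ring of the normal bundle of a regular foliation vanishes in degrees above the codimension. Now let $\pi$ be a Poisson structure on a smooth variety $X$, and let $D_{2k}(\pi)$ be the locus where its rank is at most $2k$. Write
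$$\dim X=2r+c,$$
so that $D_{2r-2}(\pi)$ is the locus of corank greater than $c$. Bondal \cite{Bon} conjectured that if $X$ is Fano and $r\ge1$, then $D_{2r-2}(\pi)$ has a component of codimension at most $c+1$. When $2r$ is the generic rank, Polishchuk \cite{Po} and Beauville \cite{Be} proved this by deducing from Bott's theorem that $c_1^{c+1}$ is supported on $D_{2r-2}(\pi)$.

For the lower degeneracy loci, the rank on the complement is not constant and Bott's theorem no longer applies, a difficulty pointed out in \cite[\S1]{GP}. Gualtieri and Pym \cite{GP} proved Bondal's bound for $c=2$, and Druel, Pereira, Pym and Touzet \cite{DPPT} recently proved it for $c=3$. Both proofs work on suitable Poisson subvarieties. On $X$ itself, Gualtieri and Pym found the following formula: if $\pi$ is generically symplectic and the singular locus of its degeneracy divisor has codimension three in $X$, then the class of this locus is $c_1c_2-c_3=P_{(2,1)}$. We know of no analogous relation in the literature for $c\ge3$. So the question remains: \emph{which Chern classes does the Jacobi identity force onto $D_{2r-2}(\pi)$?}

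If $c\le 1$, the rank is constant off $D_{2r-2}(\pi)$ and we are in Bott's situation. Our main result gives the answer for all other $c$.

\begin{theo}\label{main} (Theorem \ref{vanish}, Proposition \ref{sharpP})
Let $c\ge2$. For $P\in\Lambda$, the following are equivalent.
\begin{enumerate}
\item $P\in J_c$.
\item For every $r\ge0$ and every smooth Poisson variety $(X,\pi)$ of dimension $2r+c$, the class $P(T_X)$ is supported on $D_{2r-2}(\pi)$.
\item Statement (2) holds whenever $X$ is projective.
\end{enumerate}
\end{theo}

Thus the Jacobi identity enlarges the ideal $J_{c+1}$ to exactly $J_c$. In particular $P_{(c,c-1,\dots,1)}(T_X)$ is always supported on $D_{2r-2}(\pi)$, with no hypothesis on the generic rank or on the dimensions of the strata.

The same method applies to Lie algebroids. For a partition $\lambda$, let $\Delta_\lambda=\det(c_{\lambda_i-i+j})\in\Lambda$.

\begin{theo}\label{mainL} (Theorem \ref{vanish}, Proposition \ref{sharpL})
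Let $a\ge1$ and $b\ge0$. For $P\in\Lambda$, the following are equivalent.
\begin{enumerate}
\item $P$ is a linear combination of the $\Delta_\lambda$ with $\lambda_a\ge b+1$.
\item For every $m\ge0$ and every Lie algebroid $A$ of rank $m+a$ on a smooth variety $X$ of dimension $m+b$, the class $P(T_X-A)$ is supported on the locus where the anchor has rank less than $m$.
\end{enumerate}
\end{theo}

For an arbitrary map $A\to T_X$, the corresponding condition is $\lambda_{a+1}\ge b+1$ (cf. \cite{Pr, PR}).

Both theorems come from one vanishing statement. After removing the degeneracy locus, we may assume that the rank is everywhere at least $m$, where $m=2r$ in the Poisson case. The locus $Z$ of rank exactly $m$ may be singular and of excess dimension, but it carries a virtual class $[Z]\vir$, a virtual structure sheaf $[\sO_Z\vir]\in K_0(Z)$, and a bundle $\fg$ of isotropy Lie algebras. We prove (cf. Theorem \ref{key}) that
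$$c_{\mathrm{top}}(\fg)\cap[Z]\vir=0.$$
The proof takes place in K-theory. The product of $[\sO_Z\vir]$ with $\sum_j(-1)^j[\wedge^j\fg^\vee]$ is represented by Chevalley--Eilenberg complexes, and $\fg$ acts trivially on their cohomology sheaves. These sheaves therefore have flat connections along the leaves, and a singular version of Bott's theorem applies to them.

We do not prove Bondal's conjecture. What our results settle is how far universal Chern class relations can go towards it. By Theorem \ref{main}, a relation of degree $c+1$ valid in all ranks exists for $c=2$ and for no $c\ge3$. We also show that, for every $c\ge2$, the class $c_1^{c+1}$ can fail to be supported on $D_{2r-2}(\pi)$ even when $X$ is Fano.

\medskip

Here is an outline. In \S\ref{sec2}, we fix notation and recall the tools we need. In \S\ref{sec3}, we extend Bott's theorem to coherent sheaves on $Z$. In \S\ref{sec4}, we show that the Lie algebroid acts on the virtual structure sheaf. In \S\ref{sec5}, we deduce the vanishing theorems and prove that they are sharp. In \S\ref{sec6}, we turn to Bondal's conjecture.

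\medskip

Throughout, schemes are quasi-projective over $\CC$, varieties are integral, and Poisson structures and Lie algebroids are algebraic. We write $H^*$ and $H_*$ for singular cohomology and Borel--Moore homology with rational coefficients.

\section{Preliminaries}\label{sec2}

This section reviews Riemann--Roch, modules over Lie algebroids, and the virtual classes of degeneracy loci.

\subsection{K-theory and Riemann--Roch}\label{S2.1}

Let $K_0(Y)$ be the Grothendieck group of coherent sheaves on a scheme $Y$. A coherent sheaf whose support lies in a reduced closed subscheme $Z$ has a class in $K_0(Z)$, obtained by filtering it by the powers of the ideal of $Z$. Let
$$\tau_Y:K_0(Y)\longrightarrow H_*(Y)$$
be the Baum--Fulton--MacPherson transformation followed by the cycle map. By \cite[Theorem 18.3]{Fu}, it commutes with proper pushforward and satisfies $\tau_Y([V]\cdot\alpha)=\ch(V)\cap\tau_Y(\alpha)$ for a vector bundle $V$. If $Y$ is smooth, then $\tau_Y[\sO_Y]=\td(T_Y)\cap[Y]$.

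Let $t$ be a section of a vector bundle $V$ on a variety $\Sigma$, with zero locus $Z$. Let $\ZZ(t)\in H_{2(\dim\Sigma-\rank V)}(Z)$ be its localized top Chern class \cite[\S14.1]{Fu}, and let $\cH_i$ be the homology sheaves of its Koszul complex. By \cite[Corollary 18.1.2, Example 18.3.12]{Fu},
\begin{equation}\label{RR}
\tau_Z\Bigl(\sum_i(-1)^i[\cH_i]\Bigr)=\ZZ(t)+\text{terms of lower dimension}.
\end{equation}

\subsection{Lie algebroids and their modules}\label{S2.2}

A \emph{Lie algebroid} on a scheme $Y$ is a vector bundle $A$ with a $\CC$-linear Lie bracket and an $\sO_Y$-linear, bracket-preserving map $\rho:A\to\mathrm{Der}(\sO_Y)$, called the anchor, such that $[u,fv]=f[u,v]+\rho(u)(f)v$. A Poisson structure $\pi$ on a smooth variety $X$ makes $\Omega_X$ a Lie algebroid, with $\rho(df)=\{f,\cdot\}$ and $[df,dg]=d\{f,g\}$. In this case $[df,\cdot]$ is the Lie derivative along $\rho(df)$.

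An \emph{$A$-module} is a coherent sheaf $M$ with $\CC$-linear operators $\nabla_u$, additive in the local section $u$ of $A$, such that
$$\nabla_u(fs)=\rho(u)(f)s+f\nabla_us,\qquad \nabla_{fu}=f\nabla_u,\qquad[\nabla_u,\nabla_v]=\nabla_{[u,v]}.$$
The $A$-modules form an abelian category. An ideal $I\subset\sO_Y$, or the subscheme it defines, is \emph{invariant} if $\rho(A)$ preserves $I$. Then $A$ restricts to a Lie algebroid on the subscheme, and $IM$ is a submodule of every $A$-module $M$.

We use Bott's theorem in the following form (cf. \cite{Bott}, \cite[\S3]{BB}, \cite[Chapter II]{Su}).

\begin{theo}\label{bott}
Let $Y$ be a smooth variety and let $F\subset T_Y$ be an involutive subbundle of corank $q$. Every homogeneous polynomial of degree greater than $q$ in the Chern classes of locally free $F$-modules vanishes in $H^*(Y)$. The bundle $T_Y/F$ is such a module.
\end{theo}

\begin{lemm}\label{fitting}
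Let $v$ be a derivation of $\sO_Y$. Let $M$ be a coherent sheaf with a $\CC$-linear operator $\nabla$ such that $\nabla(fs)=v(f)s+f\nabla s$. Then $v$ preserves each Fitting ideal of $M$, and each minimal prime over such an ideal.
\end{lemm}
\begin{proof}
Locally, choose a presentation matrix $N$ of $M$ and lift $\nabla$ to the two free modules. This gives $v(N)=BN+NC$ for some matrices $B$ and $C$, so $v$ preserves the ideals of minors of $N$. In characteristic zero, a derivation that preserves an ideal preserves its minimal primes \cite{Se2}.
\end{proof}

In particular, the irreducible components of the support of an $A$-module $M$ are invariant. A product of powers of their ideals annihilates $M$. Hence $M$ has a finite filtration by submodules such that each graded piece is annihilated by the ideal of one component.

\begin{lemm}\label{lift}
Let $Y$ be a variety and let $I\subset\sO_Y$ be a nonzero ideal. There is a projective birational morphism $p:Y'\to Y$, with $Y'$ smooth and $I\sO_{Y'}$ invertible, such that every derivation on an open set $U\subset Y$ that preserves $I$ lifts to a vector field on $p^{-1}(U)$.
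\end{lemm}
\begin{proof}
Blow up $I$, normalize, and take the functorial resolution of \cite[Chapter 3]{Ko}. The derivation acts on the Rees algebra of $I$, so it lifts to the blowup. It then lifts to the normalization by \cite{Se1}. Finally, vector fields on a normal variety lift to its functorial resolution by \cite[Corollary 4.7]{GKK}.
\end{proof}

\subsection{Virtual classes of degeneracy loci}\label{S2.3}

Let $X$ be a smooth variety of dimension $n$ and write $T=T_X$. We treat two cases in parallel.
\begin{enumerate}
\item[(L)] $A$ is a Lie algebroid of rank $k$ on $X$, and $0\le m\le\min(k,n)$. We put
$$E=\Hom(A,T),\qquad a=k-m,\qquad b=n-m,\qquad e=ab.$$
\item[(P)] $A=\Omega_X$ is the Lie algebroid of a Poisson structure, $k=n$, and $0\le m=2r\le n$. We put
$$E=\wedge^2T\subset\Hom(A,T),\qquad a=b=c=n-m,\qquad e=\tbinom c2.$$
\end{enumerate}
In both cases the anchor $\rho$ is a section of $E$. Until the end of the proof of Theorem \ref{key}, the following is in force.

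\begin{assu}\label{ass}
The rank of $\rho$ is at least $m$ at every point of $X$.
\end{assu}

Let $\imath:Z\to X$ be the reduced closed subscheme where the rank equals $m$. It is invariant, by Lemma \ref{fitting} applied to the operators $[\rho(u),\cdot]$ on $\coker\rho$. On $Z$ we have an exact sequence of vector bundles
\begin{equation}\label{isotropy}
0\longrightarrow\fg\longrightarrow A|_Z\longrightarrow F\longrightarrow0,
\end{equation}
where $\fg$ is the kernel of the anchor and has rank $a$, and $F\subset T|_Z$ is a subbundle of rank $m$. The bracket on $\fg$ is $\sO_Z$-bilinear, $\fg$ is an $A|_Z$-module under the bracket, and $F$ is a Lie algebroid on $Z$.

Let $\Sigma$ be the subvariety of the total space of $E$ formed by the maps of rank at most $m$. It has codimension $e$. Let $q:\Sigma\to X$ be the projection, and let $t$ be the tautological section of $q^*E$ minus $q^*\rho$. The reduced zero locus of $t$ is identified with $Z$ by $q$. With $\cH_i$ the Koszul homology sheaves of $t$, we put
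$$[Z]\vir=\ZZ(t)\in H_{2(n-e)}(Z),\qquad[\sO_Z\vir]=\sum_i(-1)^i[\cH_i]\in K_0(Z).$$
These are the virtual class and the virtual structure sheaf of a zero locus, in the sense of \cite{BF, Lee}. We regard the $\cH_i$ as coherent sheaves on $X$ supported on $Z$.

The next lemma is a form of the Gysin formulas of \cite{JLP, Pr}. It does not involve the bracket. We write $s_\mu(V)$ for the Schur polynomial in the Chern roots of $V$.

\begin{lemm}\label{gysin}
Let $\lambda$ be a partition and let $\nu=(\lambda_{a+1},\lambda_{a+2},\dots)$.

In case {\rm(L)}, suppose that $\lambda_a\ge b$, and put $\mu_i=\lambda_i-b$ for $i\le a$. Then
$$\Delta_\lambda(T-A)\cap[X]=\imath_*\bigl(s_\mu(\fg^\vee)\,\Delta_\nu(T-F)\cap[Z]\vir\bigr).$$

In case {\rm(P)}, suppose that $\lambda$ is strict with $\ell$ parts, where $c\le\ell\le n$, and put $\mu_i=\lambda_i-c+i$ for $i\le c$. Then
$$P_\lambda(T)\cap[X]=\imath_*\bigl(s_\mu(\fg^\vee)\,P_\nu(F^\vee)\cap[Z]\vir\bigr).$$
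\end{lemm}
\begin{proof}
Let $\gamma:G\to X$ be the Grassmann bundle of $a$-planes in $A$, with tautological subbundle $S$ and quotient $Q$. Let $\widetilde\Sigma\subset\gamma^*E$ be the subbundle of maps that vanish on $S$, and let $\bar E=\gamma^*E/\widetilde\Sigma$. The projection $\widetilde\Sigma\to\Sigma$ is proper and birational. Hence $[Z]\vir$ is the pushforward of the refined intersection of $\widetilde\Sigma$ with the section $\gamma^*\rho$. This intersection lives on the copy of $Z$ in $G$ given by $S=\fg$, and its image in $H_*(G)$ is $c_{\mathrm{top}}(\bar E)\cap[G]$. So for a polynomial $f$ in Chern classes,
\begin{equation}\label{push}
\imath_*\bigl(f(\fg,F,T)\cap[Z]\vir\bigr)=\gamma_*\bigl(f(S,Q,T)\,c_{\mathrm{top}}(\bar E)\bigr)\cap[X].
\end{equation}
Let $x_1,\dots,x_a$ and $x_{a+1},\dots,x_k$ be the Chern roots of $S^\vee$ and $Q^\vee$. Recall that $\gamma_*$ divides a class by $\prod_{i\le a<j}(x_i-x_j)$ and sums over $\fS_k/(\fS_a\times\fS_{k-a})$.

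In case (P), $c_{\mathrm{top}}(\bar E)=\prod_{i\le c,\,i<j}(x_i+x_j)$. By \cite[III.2, III.8]{Mac},
$$P_\lambda(x_1,\dots,x_n)=\sum_{\sigma\in\fS_n/\fS_{n-\ell}}\sigma\Bigl(x_1^{\lambda_1}\cdots x_\ell^{\lambda_\ell}\prod_{i\le\ell,\ i<j}\frac{x_i+x_j}{x_i-x_j}\Bigr).$$
Group the terms according to the set $\sigma\{1,\dots,c\}$. Those for which this set is $\{1,\dots,c\}$ add up to
$$s_\mu(x_1,\dots,x_c)\,P_\nu(x_{c+1},\dots,x_n)\,\frac{\prod_{i\le c,\,i<j}(x_i+x_j)}{\prod_{i\le c<j}(x_i-x_j)}.$$
The claim now follows from \eqref{push}.

In case (L), $c_{\mathrm{top}}(\bar E)=\prod_{i\le a}\prod_l(x_i+t_l)$, where the $t_l$ are the Chern roots of $T$. Let $C(z)=\prod_l(1+t_lz)/\prod_j(1-x_jz)$ be the Chern series of $T-A$. Expanding the determinant along its first row shows that $\Delta_\lambda(C)$ is the coefficient of $x^{-1}$ in the expansion at $x=\infty$ of
$$x^{\lambda_1+k-n-1}\,\frac{\prod_l(x+t_l)}{\prod_j(x-x_j)}\;\Delta_{(\lambda_2,\lambda_3,\dots)}\bigl((1-xz)C(z)\bigr).$$
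The exponent of $x$ is $\mu_1+a-1\ge0$, so this coefficient is the sum of the residues at $x=x_1,\dots,x_k$. Apply this identity $a$ times. At the $i$-th step the exponent is $\mu_i+a-i\ge0$, and we arrive at
$$\Delta_\lambda(T-A)=\sum_{\sigma\in\fS_k/\fS_{k-a}}\sigma\Bigl(\frac{\prod_{i\le a}x_i^{\mu_i+a-i}}{\prod_{i\le a,\,i<j}(x_i-x_j)}\;\Delta_\nu(T-Q)\,c_{\mathrm{top}}(\bar E)\Bigr).$$
Summing first over $\fS_a$ produces $s_\mu(S^\vee)$, and \eqref{push} again gives the claim.
\end{proof}

\section{A vanishing result for coherent modules}\label{sec3}

In this section, we show that the Riemann--Roch class of a module on $Z$, suitably corrected, has no components of dimension smaller than that of the leaves. We write $H_{\ge2m}(Z)=\bigoplus_{j\ge2m}H_j(Z)$. We begin with modules on which $\fg$ acts trivially.

\begin{prop}\label{flat}
For every $F$-module $M$ on $Z$,
$$\td(F)^{-1}\cap\tau_Z[M]\in H_{\ge2m}(Z).$$
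\end{prop}
\begin{proof}
We use induction on the dimension of the support of $M$, the case $M=0$ being trivial. The assertion is additive in exact sequences. By the filtration described after Lemma \ref{fitting}, we may assume that $M$ is an $F|_Y$-module on an invariant subvariety $Y\subset Z$, of generic rank $s>0$.

The $s$-th Fitting ideal $I\subset\sO_Y$ of $M$ is nonzero and invariant. Let $p:Y'\to Y$ be given by Lemma \ref{lift}. Since the $s$-th Fitting ideal of $p^*M$ is invertible, the sheaf
$$M'=p^*M/\text{torsion}$$
is locally free \cite[I, 5.4.3]{RG}.

Each local section $u$ of $F|_Y$ lifts to a vector field $u'$ on $Y'$. The map $u\mapsto u'$ is $\sO_Y$-linear and preserves brackets, because this is so on a dense open set. It defines a map $p^*F\to T_{Y'}$ whose composition with $T_{Y'}\to p^*T$ is the inclusion of a subbundle. Hence $p^*F$ is an involutive subbundle of $T_{Y'}$ of rank $m$.

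The rule $\nabla_{u'}(f\otimes x)=u'(f)\otimes x+f\otimes\nabla_ux$, extended linearly in $u'$, makes $p^*M$ a $p^*F$-module. The torsion is a submodule, since $fy=0$ implies $f^2\nabla_{u'}y=0$. So $M'$ is a locally free $p^*F$-module, and Theorem \ref{bott} gives
\begin{equation}\label{upstairs}
\td(p^*F)^{-1}\cap\tau_{Y'}[M']=\ch(M')\td(T_{Y'}/p^*F)\cap[Y']\in H_{\ge2m}(Y').
\end{equation}

It remains to compare $M$ with $Rp_*M'$. We write the difference in terms of sheaves with smaller support, as in \cite[\S4]{KL}. If $\eta:M\to p_*M'$ is the natural map, then
\begin{equation}\label{defect}
[M]=p_*[M']+[\ker\eta]-[\coker\eta]-\sum_{i\ge1}(-1)^i[R^ip_*M']\ \in K_0(Y).
\end{equation}
For $u\in\Gamma(U,F|_Y)$, the operator $\nabla_{u'}$ is an endomorphism of the sheaf of vector spaces $M'|_{p^{-1}(U)}$. It therefore acts on $R^ip_*M'|_U$, and by functoriality these actions satisfy the axioms of an $F$-module. The map $\eta$ is a map of $F$-modules. Thus $\ker\eta$, $\coker\eta$ and $R^ip_*M'$ for $i\ge1$ are $F$-modules. They vanish at the generic point of $Y$, so the induction hypothesis applies to them. The term $p_*[M']$ in \eqref{defect} is taken care of by \eqref{upstairs} and the projection formula.
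\end{proof}

When $\fg$ acts nontrivially, the same conclusion holds after multiplication by the K-theoretic Euler class of $\fg$.

\begin{prop}\label{CE}
For every $A$-module $M$ on $X$ supported on $Z$,
$$c_a(\fg)\,\td(A|_Z)^{-1}\cap\tau_Z[M]\in H_{\ge2m}(Z).$$
\end{prop}
\begin{proof}
The ideal of $Z$ is invariant. Filtering by its powers, we may assume that $M$ is an $A|_Z$-module. Then $\fg$ acts $\sO_Z$-linearly on $M$, and we have the Chevalley--Eilenberg complex
$$M\overset{d}{\longrightarrow}\fg^\vee\otimes M\overset{d}{\longrightarrow}\cdots\overset{d}{\longrightarrow}\wedge^a\fg^\vee\otimes M.$$
The bracket $\wedge^2\fg\to\fg$ and the action $\fg\otimes M\to M$ are maps of $A|_Z$-modules, by the Jacobi identity and by flatness. So this is a complex of $A|_Z$-modules.

By Cartan's formula, a local section $\xi$ of $\fg$ acts on the complex as $d\iota_\xi+\iota_\xi d$. It therefore acts as zero on the cohomology sheaves $H^j(\fg,M)$, and by \eqref{isotropy} these are $F$-modules. We have
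$$\sum_j(-1)^j[H^j(\fg,M)]=\sum_j(-1)^j[\wedge^j\fg^\vee]\cdot[M]\ \in K_0(Z)$$
and $\sum_j(-1)^j\ch(\wedge^j\fg^\vee)=c_a(\fg)\td(\fg)^{-1}$. Since $\td(\fg)\td(F)=\td(A|_Z)$, the result follows from Proposition \ref{flat}.
\end{proof}

\section{Module structure on the virtual structure sheaf}\label{sec4}

We would like to apply Proposition \ref{CE} to $[\sO_Z\vir]$. The obstacle is that the terms of the Koszul complex are not $A$-modules, because the Lie derivative along a section $u$ of $A$ is not $\sO_X$-linear in $u$. For the two-term complex $A\to T$, Evens, Lu and Weinstein \cite{ELW} observed that linearity holds up to homotopy. Our goal here is to find such a homotopy on the Koszul complex.

\begin{theo}\label{module}
In both cases {\rm(L)} and {\rm(P)}, the Lie derivative makes each $\cH_i$ an $A$-module.
\end{theo}
\begin{proof}
The morphism $q$ is affine, so the $\cH_i$ are the homology sheaves of the differential graded $\sO_X$-algebra
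$$\cK=\wedge^\bullet E^\vee\otimes q_*\sO_\Sigma.$$
We describe $\cK$ by matrices. Choose local frames of $A$ and $T$, dual to each other in case (P). Let $R$ be the $n\times k$ matrix of fiber coordinates on $E$, and let $\Phi$ be the matrix of the corresponding odd generators in $\wedge^1E^\vee$. In case (P), both matrices are skew-symmetric. Then $\cK$ is the free graded commutative $\sO_X$-algebra on the independent entries of $R$ and $\Phi$, modulo the ideal generated by the prime ideal $\mathfrak p\subset\CC[R]$ of matrices of rank at most $m$. Its differential is
$$\partial R=0,\qquad\partial\Phi=R-\rho.$$

The variety of $\mathfrak p$ is stable under row and column operations, which are performed simultaneously in case (P). This has the following consequence.
\begin{enumerate}
\item[$(*)$] Suppose that an even or odd derivation of the free algebra sends $R$ to $\alpha R+R\beta$, where $\alpha$ and $\beta$ are matrices with entries in that algebra, and $\beta=\alpha^t$ in case (P). Then the derivation descends to $\cK$.
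\end{enumerate}
Indeed, on $\CC[R]$ such a derivation is a linear combination of infinitesimal row and column operations, with the entries of $\alpha$ and $\beta$ as coefficients.

The argument has three steps:
\begin{enumerate}
\item[(i)] we define Lie derivatives $L_u$ on $\cK$;
\item[(ii)] we compute their failure to be linear in $u$;
\item[(iii)] we show that this failure is homotopic to zero.
\end{enumerate}

For (i), let $u$ be a local section of $A$, which we take to be an exact form in case (P). It acts on $A$ by $[u,\cdot]$ and on $T$ by $[\rho(u),\cdot]$. In case (P), these two operators are dual to each other. In both cases they induce the operator
$$\phi\longmapsto[\rho(u),\phi(\cdot)]-\phi([u,\cdot])$$
on $E$, and hence an operator on $E^\vee$. By $(*)$, we obtain a derivation $L_u$ of $\cK$ of degree zero that extends $\rho(u)$. The operator on $E$ annihilates $\rho$, because the anchor preserves brackets. Therefore $L_u$ commutes with $\partial$. The Jacobi identity gives
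\begin{equation}\label{bracket}
[L_u,L_v]=L_{[u,v]}.
\end{equation}

For (ii), let $f$ and $g$ be local functions. Define an $\sO_X$-linear derivation $\delta$ of $\cK$ and a map $h:T\to A$ by
\begin{align*}
\delta&=L_{fu}-fL_u,& h(w)&=w(f)\,u&&\text{in case (L)},\\
\delta&=L_{d(fg)}-fL_{dg}-gL_{df},& h(w)&=w(f)\,dg+w(g)\,df&&\text{in case (P)}.
\end{align*}
In case (P), the matrix of $h$ is symmetric. The Leibniz rules
$$[fu,v]=f[u,v]-\rho(v)(f)\,u,\qquad[f\rho(u),w]=f[\rho(u),w]-w(f)\,\rho(u)$$
show that, in both cases, $\delta$ is induced by the endomorphisms $-h\rho$ of $A$ and $-\rho h$ of $T$. These act on $E$ by $\phi\mapsto\phi h\rho-\rho h\phi$. Passing to the dual changes the sign, so
\begin{equation}\label{delta}
\delta R=\rho hR-Rh\rho,\qquad\delta\Phi=\rho h\Phi-\Phi h\rho.
\end{equation}

For (iii), define an odd $\sO_X$-linear derivation $\kappa$ by
$$\kappa R=Rh\Phi-\Phi hR,\qquad\kappa\Phi=-\Phi h\Phi.$$
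Here $\kappa R=\alpha R+R\beta$ with $\alpha=-\Phi h$ and $\beta=h\Phi$. In case (P), we have $\beta=\alpha^t$, so $\kappa R$ is skew-symmetric. The matrix $\Phi h\Phi$ is then skew-symmetric as well, because $h$ is symmetric and the entries of $\Phi$ anticommute. Hence $\kappa$ is well defined on the free algebra, and it descends to $\cK$ by $(*)$. We compute
\begin{align*}
(\partial\kappa+\kappa\partial)R&=Rh(R-\rho)-(R-\rho)hR=\rho hR-Rh\rho,\\
(\partial\kappa+\kappa\partial)\Phi&=-(R-\rho)h\Phi+\Phi h(R-\rho)+Rh\Phi-\Phi hR=\rho h\Phi-\Phi h\rho.
\end{align*}
By \eqref{delta}, the $\sO_X$-linear derivations $\delta$ and $\partial\kappa+\kappa\partial$ agree on generators. So they are equal, and $\delta$ acts as zero on each $\cH_i$.

In case (L), this says that the operator $\nabla_u$ induced by $L_u$ on $\cH_i$ is $\sO_X$-linear in $u$. Together with \eqref{bracket}, this proves the theorem in that case.

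In case (P), it says that $f\mapsto L_{df}$ is a derivation from $\sO_X$ to the $\sO_X$-module of $\CC$-linear endomorphisms of $\cH_i$. By the universal property of $\Omega_X$, it extends to an $\sO_X$-linear map $u\mapsto\nabla_u$ on all $1$-forms. The Leibniz rule for $\nabla_u$ follows by linearity. The curvature $[\nabla_u,\nabla_v]-\nabla_{[u,v]}$ is $\sO_X$-bilinear in $u$ and $v$, and it vanishes on exact forms by \eqref{bracket}. Hence it is zero.
\end{proof}

\section{Chern classes supported on degeneracy loci}\label{sec5}

We now combine the two preceding sections.

\begin{theo}\label{key}
Suppose that $a\ge1$ in case {\rm(L)} and that $c\ge2$ in case {\rm(P)}. Under Assumption \ref{ass},
$$c_a(\fg)\cap[Z]\vir=0\ \in H_{2(n-e-a)}(Z).$$
\end{theo}
\begin{proof}
By Theorem \ref{module} and Proposition \ref{CE}, the class
$$c_a(\fg)\,\td(A|_Z)^{-1}\cap\tau_Z[\sO_Z\vir]$$
lies in $H_{\ge2m}(Z)$. By \eqref{RR}, its component in $H_{2(n-e-a)}(Z)$ is $c_a(\fg)\cap[Z]\vir$. Since $m=n-b$, it suffices to check that $e+a>b$. In case (L) this reads $ab+a>b$, and in case (P) it reads $\binom c2>0$.
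\end{proof}

From now on, we drop Assumption \ref{ass}.

\begin{theo}\label{vanish}
Let $D\subset X$ be the locus where $\rho$ has rank less than $m$.
\begin{enumerate}
\item In case {\rm(P)} with $c\ge2$, the class $P(T_X)$ is supported on $D$ for all $P\in J_c$.
\item In case {\rm(L)} with $a\ge1$, the class $\Delta_\lambda(T_X-A)$ is supported on $D$ whenever $\lambda_a\ge b+1$.
\end{enumerate}
\end{theo}
\begin{proof}
We may suppose that $D\ne X$. Replacing $X$ by $X-D$, we are under Assumption \ref{ass} and must show that the classes vanish. For (1), it is enough to treat $P=P_\lambda$ with $\lambda$ strict and of length $\ell\ge c$. If $\ell>n$, then $P_\lambda$ vanishes identically in $n$ variables, so we may assume that $\ell\le n$.

In both cases Lemma \ref{gysin} applies, and the partition $\mu$ there satisfies $\mu_a\ge1$. Hence
$$s_\mu(\fg^\vee)=(-1)^ac_a(\fg)\,s_{(\mu_1-1,\dots,\mu_a-1)}(\fg^\vee).$$
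The right sides of the formulas in Lemma \ref{gysin} therefore vanish by Theorem \ref{key}. We conclude by Poincar\'e duality on $X$.
\end{proof}

\begin{exam}
For $c=2$, we find that $c_1c_2-c_3$ is supported on $D_{n-4}(\pi)$ for every Poisson structure on a smooth variety of even dimension $n$. When $\pi$ is generically symplectic and the singular locus of its degeneracy divisor has codimension three in $X$, this is due to Gualtieri and Pym \cite{GP}.
\end{exam}

\begin{exam}
Let a Lie algebra of dimension $k\le n+1$ act on $X$. Take for $A$ the trivial bundle of rank $k$ given by the action, and take $a=1$. Then $c_j(T_X)$ is supported on the locus of points with stabilizer of dimension at least two, for all $j\ge n-k+2$. For the diagonal action of $\mathfrak{sl}_2$ on $\PP^1\times\PP^1$, this says that $c_1$ is a multiple of the class of the diagonal.
\end{exam}

We next show that there are no other universal relations. The examples come from one construction. Let $L$ be a line bundle on a smooth projective variety $B$, and let $\At(L)$ be its Atiyah algebroid, that is, the sheaf of differential operators of order at most one on $L$. It is an extension of $T_B$ by $\sO_B$, and it acts on every power of $L$. For $w=(w_1,\dots,w_{a-1})\in\ZZ^{a-1}$, form the semidirect product
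\begin{equation}\label{semi}
\cA_w=\At(L)\ltimes\bigl(L^{-w_1}\oplus\cdots\oplus L^{-w_{a-1}}\bigr),
\end{equation}
in which the second factor is abelian. This is a Lie algebroid of rank $\dim B+a$ with surjective anchor.

\begin{prop}\label{sharpP}
Let $c\ge2$. If $P\in\Lambda$ satisfies condition (3) of Theorem \ref{main}, then $P\in J_c$.
\end{prop}
\begin{proof}
We may assume that $P$ is homogeneous. Choose $d\ge\max(1,\deg P)$. Let $B=(\PP^d)^{d+1}$, with hyperplane classes $h_0,\dots,h_d$, and let $r=\dim B$. Let $L$ be the line bundle with $c_1(L)=h_0$, and take $a=c$ in \eqref{semi}.

The total space $X^\circ$ of $\cA_w^\vee$ has dimension $2r+c$. It carries the linear Poisson structure
$$\{u,v\}=[u,v],\qquad\{u,f\}=\rho(u)(f),\qquad\{f,g\}=0$$
for $u,v\in\cA_w$ and $f,g\in\sO_B$. Let $f_1,\dots,f_r$ be local coordinates on $B$, and let $u_i\in\cA_w$ lift $\partial/\partial f_i$. The matrix of brackets of these $2r$ functions is invertible, so the rank is at least $2r$ on all of $X^\circ$.

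In local fiber coordinates $y_i$, the bivector is an $\sO_B$-linear combination of the terms $\partial_{y_i}\wedge\partial_{f_j}$ and $y_l\partial_{y_i}\wedge\partial_{y_j}$. Each term is a product of two vector fields that extend to the projective completion $X$ of the vector bundle $X^\circ$. Thus $X$ is a projective Poisson manifold whose zero section $B$ does not meet $D_{2r-2}(\pi)$. By hypothesis, $P(T_X|_B)=0$.

In K-theory, $T_X|_B=T_B+\Omega_B+\sO_B+\sum_iL^{w_i}$. The power sums $p_j$ of its Chern roots are
$$p_j(T_X|_B)=\begin{cases}p_j(w)\,h_0^j&\text{for $j$ odd},\\ p_j(w)\,h_0^j+2(d+1)(h_0^j+\cdots+h_d^j)&\text{for $j$ even}.\end{cases}$$
In degrees at most $d$, the ring $H^{2*}(B)$ agrees with the polynomial ring $\QQ[h_0,\dots,h_d]$. In that polynomial ring, $h_0$ and the displayed expressions for even $j\le d$ are algebraically independent, because the first $d$ power sums of $h_1,\dots,h_d$ are algebraically independent over $\QQ[h_0]$. Write
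$$P=\sum_\nu f_\nu\,p_{\nu_1}p_{\nu_2}\cdots,\qquad f_\nu\in\Gamma=\QQ[p_1,p_3,p_5,\dots],$$
where $\nu$ runs over the partitions with even parts. It follows that $f_\nu(w)=0$ for all $\nu$ and all $w\in\ZZ^{c-1}$. So each $f_\nu$ vanishes identically in $c-1$ variables.

The $P_\lambda$ with $\lambda$ strict form a basis of $\Gamma$. In $c-1$ variables, those with at least $c$ parts vanish and the others remain linearly independent \cite[III.2, III.8]{Mac}. Hence $f_\nu\in J_c$ for all $\nu$.
\end{proof}

\begin{prop}\label{sharpL}
Let $a\ge1$ and $b\ge0$. If $P\in\Lambda$ satisfies condition (2) of Theorem \ref{mainL}, then it satisfies condition (1).
\end{prop}
\begin{proof}
Let $B=\PP^m$ with $m\ge\deg P$, and let $L=\sO(1)$ and $h=c_1(L)$. For $v\in\ZZ^b$, let $X$ be the projective completion of $\bigoplus_jL^{v_j}$. The algebroid $\cA_w$ acts on $X$ through $\At(L)$. Its pullback $A$ to $X$ is therefore a Lie algebroid of rank $m+a$, whose anchor has rank at least $m$ everywhere. Hence $P(T_X-A)=0$. On the zero section, the total Chern class of $T_X-A$ is
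$$\prod_{j=1}^b(1+v_jh)\Big/\prod_{i=1}^{a-1}(1-w_ih).$$
Since $v$ and $w$ are arbitrary, $P$ is annihilated by the specialization
$$\sum_ic_iz^i\longmapsto\prod_{j=1}^b(1+y_jz)\Big/\prod_{i=1}^{a-1}(1-x_iz).$$
Under this specialization, the $\Delta_\lambda$ with $\lambda_a\ge b+1$ vanish and the others remain linearly independent, by the hook theorem of Berele and Regev \cite{BR}.
\end{proof}

Theorems \ref{main} and \ref{mainL} follow from Theorem \ref{vanish} and Propositions \ref{sharpP} and \ref{sharpL}.

\begin{rema}
Theorem \ref{main} describes the relations that hold for all $r$. The proof of Proposition \ref{sharpP} shows that in degree $d$ it is enough to test $r=d(d+1)$. For a fixed small $r$ there are additional relations, such as $c_j=0$ for $j>2r+c$, and we do not classify them.
\end{rema}

\section{Application to Bondal's conjecture}\label{sec6}

We end by comparing our results with the codimension $c+1$ predicted by Bondal.

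\subsection{Bounds from universal relations}

The following bound does not require $X$ to be Fano or even complete.

\begin{coro}\label{bound}
Let $(X,\pi)$ be a smooth Poisson variety of dimension $2r+c$ with $c\ge2$. If $P_\lambda(T_X)\ne0$ for a strict partition $\lambda$ with at least $c$ parts, then $D_{2r-2}(\pi)$ has a component of codimension at most $|\lambda|$.
\end{coro}
\begin{proof}
If a closed subset $D$ has codimension greater than $j$, then the restriction $H^{2j}(X)\to H^{2j}(X-D)$ is injective. Now apply Theorem \ref{vanish}.
\end{proof}

The ideal $J_c$ begins in degree $c(c+1)/2$. This equals $c+1$ when $c=2$ and is larger when $c\ge3$. By Theorem \ref{main}, for $c\ge3$ Bondal's bound cannot come from a relation among the Chern classes of $X$ that holds for all projective Poisson manifolds.

\subsection{Powers of the anticanonical class}

One might still hope that on Fano manifolds $c_1^{c+1}$ is always supported on $D_{2r-2}(\pi)$, as it is when $2r$ is the generic rank. This would imply Bondal's conjecture. However, it fails for every $c\ge2$.

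\begin{prop}\label{fano}
For all $c\ge2$ and $r\ge1$, there is a toric Fano Poisson manifold $(X,\pi)$ of dimension $2r+c$ on which $c_1^{r+c-2}$ is not supported on $D_{2r-2}(\pi)$. In particular, if $r\ge3$, then $c_1^{c+1}$ is not supported on $D_{2r-2}(\pi)$.
\end{prop}
\begin{proof}
First let $c=2$. Let $(\CC^*)^2$ act on $(\CC^{r+2}-0)\times(\CC^{r+2}-0)$, with coordinates $(x_0,\dots,x_r,z)$ and $(y_0,\dots,y_r,w)$ of weights
$$\deg x_i=\deg z=(1,0),\qquad\deg y_i=(-1,1),\qquad\deg w=(0,1).$$
The quotient $X$ is a $\PP^{r+1}$-bundle over $\PP^{r+1}$. The sections $x_i,z$ of $\sO(1,0)$ and the sections $w,x_iy_j,zy_j$ of $\sO(0,1)$ embed it in a product of projective spaces. The anticanonical bundle is given by the sum of the weights, so it is $\sO(1,r+2)$, which is ample.

The bivector
$$w\sum_{i=0}^r\partial_{x_i}\wedge\partial_{y_i}$$
is Poisson and has weight zero. So it descends to a Poisson structure $\pi$ on $X$. Where $x_0w\ne0$, the functions $X_i=x_i/x_0$ and $Y_i=x_0y_i/w$ for $1\le i\le r$ satisfy $\{X_i,X_j\}=0$ and $\{X_i,Y_j\}=\delta_{ij}$. By symmetry, $\pi$ has rank at least $2r$ wherever $w\ne0$ and some $x_i\ne0$. In particular, $D_{2r-2}(\pi)$ is disjoint from
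$$W=\{y_0=\cdots=y_r=z=0\}\cong\PP^r.$$
Since $c_1$ is ample, $c_1^r|_W\ne0$. So $c_1^r$ is not supported on $D_{2r-2}(\pi)$.

For $c>2$, take the product with $(\PP^1)^{c-2}$ endowed with the zero Poisson structure, and replace $W$ by $W\times(\PP^1)^{c-2}$.
\end{proof}

These examples are consistent with Bondal's conjecture, since $\pi$ vanishes on the divisor $w=0$. They show that the components it predicts need not meet every subvariety of dimension $c+1$.

\begin{thebibliography}{99}

\bibitem{BB} P. Baum and R. Bott, \emph{Singularities of holomorphic foliations}, J. Differential Geom. \textbf{7} (1972), 279--342.

\bibitem{Be} A. Beauville, \emph{Holomorphic symplectic geometry: a problem list}, Complex and differential geometry, Springer Proc. Math. \textbf{8}, Springer, 2011, 49--63.

\bibitem{BF} K. Behrend and B. Fantechi, \emph{The intrinsic normal cone}, Invent. Math. \textbf{128} (1997), 45--88.

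\bibitem{BR} A. Berele and A. Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. \textbf{64} (1987), 118--175.

\bibitem{Bon} A. Bondal, \emph{Non-commutative deformations and Poisson brackets on projective spaces}, preprint, Max-Planck-Institut f\"ur Mathematik, 1993.

\bibitem{Bott} R. Bott, \emph{On a topological obstruction to integrability}, Global Analysis, Proc. Sympos. Pure Math. \textbf{16}, Amer. Math. Soc., 1970, 127--131.

\bibitem{DPPT} S. Druel, J. V. Pereira, B. Pym and F. Touzet, \emph{Bondal's conjecture in dimension five}, arXiv:2606.03424.

\bibitem{ELW} S. Evens, J.-H. Lu and A. Weinstein, \emph{Transverse measures, the modular class and a cohomology pairing for Lie algebroids}, Quart. J. Math. Oxford \textbf{50} (1999), 417--436.

\bibitem{Fu} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

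\bibitem{GKK} D. Greb, S. Kebekus and S. Kov\'acs, \emph{Extension theorems for differential forms and Bogomolov--Sommese vanishing on log canonical varieties}, Compos. Math. \textbf{146} (2010), 193--219.

\bibitem{GP} M. Gualtieri and B. Pym, \emph{Poisson modules and degeneracy loci}, Proc. Lond. Math. Soc. \textbf{107} (2013), 627--654.

\bibitem{HT} J. Harris and L. Tu, \emph{On symmetric and skew-symmetric determinantal varieties}, Topology \textbf{23} (1984), 71--84.

\bibitem{JLP} T. J\'ozefiak, A. Lascoux and P. Pragacz, \emph{Classes of determinantal varieties associated with symmetric and skew-symmetric matrices}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{45} (1981), 662--673.

\bibitem{KL} Y.-H. Kiem and J. Li, \emph{Localizing virtual structure sheaves by cosections}, Int. Math. Res. Not. (2020), 8387--8417.

\bibitem{Ko} J. Koll\'ar, \emph{Lectures on resolution of singularities}, Ann. of Math. Stud. \textbf{166}, Princeton Univ. Press, 2007.

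\bibitem{Lee} Y.-P. Lee, \emph{Quantum K-theory I: Foundations}, Duke Math. J. \textbf{121} (2004), 389--424.

\bibitem{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford Univ. Press, 1995.

\bibitem{Po} A. Polishchuk, \emph{Algebraic geometry of Poisson brackets}, J. Math. Sci. \textbf{84} (1997), 1413--1444.

\bibitem{Pr} P. Pragacz, \emph{Enumerative geometry of degeneracy loci}, Ann. Sci. \'Ecole Norm. Sup. \textbf{21} (1988), 413--454.

\bibitem{PR} P. Pragacz and J. Ratajski, \emph{Polynomials homologically supported on degeneracy loci}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. \textbf{23} (1996), 99--118.

\bibitem{RG} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem{Se1} A. Seidenberg, \emph{Derivations and integral closure}, Pacific J. Math. \textbf{16} (1966), 167--173.

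\bibitem{Se2} A. Seidenberg, \emph{Differential ideals in rings of finitely generated type}, Amer. J. Math. \textbf{89} (1967), 22--42.

\bibitem{Su} T. Suwa, \emph{Indices of vector fields and residues of singular holomorphic foliations}, Hermann, 1998.

\end{thebibliography}

\end{document}
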